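\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sy}{\mathfrak{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Large-Rank Nichols Algebras In Characteristic 2]{Large-Rank Nichols Algebras In Characteristic $2$ And Groups With Commutator Subgroup $\Z_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the three-state Potts model, we turn finite-dimensional Nichols algebras of diagonal type into finite-dimensional Nichols algebras whose simple summands are nondiagonal. In characteristic $2$ this gives three connected series of arbitrary rank. One of them begins with the exceptional Nichols algebra of dimension $432$, which we derive from the quantum group of type $C_3$. We also determine, in characteristic $2$, all simple Yetter-Drinfel'd modules with generating support and finite-dimensional Nichols algebra over groups with commutator subgroup $\Z_3$.
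\end{abstract}
\maketitle

\section{Introduction}

Finite-dimensional Nichols algebras over abelian groups were classified in characteristic $0$ by Heckenberger \cite{Heck09}. Lentner \cite{Len14} showed that some of them can be folded into Nichols algebras over groups with commutator subgroup $\Z_2$. This placed an isolated example of Milinski and Schneider \cite{MS00} at the start of a series of arbitrary rank. By \cite{HV17b} and \cite{ALS}, in characteristic $0$ these foldings account, up to twist, for all connected examples of rank at least $4$ whose support generates a nonabelian group.

The simple summands in Lentner's series are of diagonal type. This changes for commutator subgroup $\Z_3$, where one meets the braided vector space
\[
 D(q)=\kk x_0\oplus\kk x_1\oplus\kk x_2,\qquad
 c(x_i\otimes x_j)=q\,x_{-i-j}\otimes x_i\qquad(i,j\in\Z_3).
\]
The Nichols algebra $\B(D(-1))$ has dimension $12$ \cite{MS00}. In characteristic $0$, no other $q$ gives a finite-dimensional Nichols algebra \cite{HMV}. In characteristic $2$, Heckenberger, Lochmann and Vendramin \cite{HLV12} found a further example, of dimension $432$, with $q$ of order $3$.

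The classification theorems of \cite{HMV} and \cite{AHV} rest on reduction modulo a prime dividing the order of a normal subgroup. For $D(q)$ this prime is $3$, so they do not reach characteristic $2$. Two questions remain in this characteristic: where does the exceptional example come from, and are there more?

We answer both. The results are as follows.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $\kk$ be algebraically closed of characteristic $2$ and let $\zeta\in\kk$ have order $3$. For every $n\geq1$ and every row of the following table there is an explicit rigid braided vector space with the listed simple summands. Its diagram is a connected chain, and its Nichols algebra is finite-dimensional.}

\begin{center}
\begin{tabular}{c|l|c|l}
Series & Simple summands & Rank & Diagonal parent\\ \hline
$\mathsf A$ & $D(1),\dots,D(1),D(1)$ & $n$ & type $\mathfrak{sl}$, rank $2n+1$\\
$\mathsf C$ & $D(1),\dots,D(1),D(\zeta)$ & $n$ & type $\mathfrak{osp}$, rank $2n+1$\\
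$\mathsf D$ & $D(1),\dots,D(1),D(1),\kk$ & $n+1$ & type $\mathfrak{osp}$, rank $2n+2$
\end{tabular}
\end{center}

\medskip
\noindent\textbf{Theorem B.} \emph{Over an algebraically closed field of any characteristic, $\dim\B(D(q))<\infty$ implies $q^{12}=1$. In characteristic $2$, $\dim\B(D(q))<\infty$ if and only if $q^3=1$.}

\medskip
For $n=1$ the three series give known Nichols algebras over groups. The first member of series $\mathsf C$ is the algebra of dimension $432$, and its finite-dimensionality is proved here without a computer. To the best of our knowledge, the members with $n\geq2$ and the necessity statements in Theorem B for characteristic other than $0$ and $3$ are new.

The construction is given in Section \ref{sec_cover}. We start from a diagonal Nichols algebra and pass to coinvariants with respect to several copies of quantum $\mathfrak{sl}_2$. The braiding of the resulting Nichols algebra is expressed through Temperley-Lieb algebras. We then replace their usual representation by the Potts representation, which has dimension $3$ for each pair of strands. This preserves the vanishing of quantum symmetrizers. Section \ref{sec_series} applies the construction to the three series. Section \ref{sec_class} proves Theorem B by finding an infinite-dimensional diagonal Nichols algebra as a subquotient.

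Several ingredients are borrowed. Restriction to a parabolic subdiagram is the method of \cite{HS13} and \cite{CL17}. The Potts representation and its Gaussian weights come from \cite{Jon89} and \cite{GJ89}. A related idea, applying a non-faithful braided functor to a Nichols algebra, appears as partial semisimplification in \cite{AAHLRV} and in the earlier work cited there.

The main open problem in this direction is the classification of all finite-dimensional Nichols algebras over groups in positive characteristic. \emph{We do not solve it.} Theorem B settles only the smallest nonabelian support, and completely only in characteristic $2$. For $n\geq2$ we also do not compute the dimensions in Theorem A, nor prove that these spaces can be realized over a finite-dimensional Hopf algebra.

\section{Preliminaries}

The field $\kk$ is algebraically closed. A general reference is \cite{HS20}. For a braided vector space $(V,c)$ we have
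\[
 \B(V)=\bigoplus_{m\geq0}V^{\otimes m}/\ker\Sy_m,\qquad \Sy_m=\sum_{\pi\in\mathbb S_m}c_\pi ,
\]
where $c_\pi$ is the action of the positive braid of minimal length lifting $\pi$. Thus $\B(V)$ is finite-dimensional if and only if $\Sy_m=0$ for large $m$.

Write $c(e_r\otimes e_s)=\sum c_{rs}^{r's'}e_{r'}\otimes e_{s'}$. The space $V$ is \emph{rigid} if the matrix $(c_{rs}^{r's'})$, with rows $(r,r')$ and columns $(s,s')$, is invertible. A rigid braided vector space is a Yetter-Drinfel'd module over some Hopf algebra \cite{Tak00}.

We call $V$ \emph{simple} if $0$ and $V$ are its only subspaces $N$ with $c(N\otimes V)\subset V\otimes N$ and $c(V\otimes N)\subset N\otimes V$. Suppose that $V=\bigoplus_{i\in I}V_i$ with all $V_i$ simple, and that $c$ restricts to maps $c_{ij}\colon V_i\otimes V_j\to V_j\otimes V_i$. Then $|I|$ is the \emph{rank}. The \emph{diagram} joins $i\neq j$ when $c_{ji}c_{ij}\neq\id$.

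For a diagonal braiding matrix $(q_{ij})$, the \emph{$q$-diagram} has node labels $q_{ii}$ and edge labels $q_{ij}q_{ji}$. It determines the dimension of the Nichols algebra. If a matrix of complex roots of unity has a finite-dimensional Nichols algebra, so does its reduction modulo any prime, because the identity $\Sy_m=0$ survives reduction.

We use the following two published results.

\begin{theorem}[{\cite[Prop.~8.6]{HS13}}]\label{thm_HS}
Let $W=W'\oplus W''$ be a sum of Yetter-Drinfel'd modules over a group $\Gamma$, and let $\pi\colon\B(W)\#\kk\Gamma\to\B(W')\#\kk\Gamma$ be the projection. Then $M=(\ad\,\B(W'))(W'')$ is a Yetter-Drinfel'd module over $\B(W')\#\kk\Gamma$, with the adjoint action and the coaction $(\pi\otimes\id)\Delta$. Moreover $\B(W)\cong\B(M)\#\B(W')$.
\end{theorem}

\begin{theorem}[\cite{Mas91}]\label{thm_Masuoka}
A pointed Hopf algebra is free, on either side, over each one-sided coideal subalgebra whose grouplike elements form a group.
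\end{theorem}

\begin{lemma}\label{lm_flip}
Let $Y$ have the braiding $y\otimes y'\mapsto s\,y'\otimes y$, and suppose $\dim\B(Y)<\infty$. If $\dim Y\geq2$, then $s$ has order at most $3$. If $\dim Y\geq3$, then $s$ has order at most $2$.
\end{lemma}
\begin{proof}
The order $N$ of $s$ is finite, since otherwise $\B(Y)$ contains a polynomial ring. For $N\geq2$ the braiding is of Cartan type, with all off-diagonal Cartan entries equal to $2-N$. Finite dimension forces the Cartan matrix to be of finite type, over any field \cite[Section~15.1]{HS20}. This gives both bounds.
\end{proof}

\section{Potts Coverings}\label{sec_cover}

In this section $\operatorname{char}\kk\neq3$. Fix $\omega\in\kk$ of order $3$ and $A\in\kk$ with $A^{-4}=-\omega$. Put $\delta=-A^2-A^{-2}$, so that $\delta^2=3$.

\subsection{Two Representations Of The Temperley-Lieb Algebra}

The algebra $\TL_m$ has generators $U_1,\dots,U_{m-1}$ and relations
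\[
 U_k^2=\delta U_k,\qquad U_kU_{k\pm1}U_k=U_k,\qquad U_kU_l=U_lU_k\quad(|k-l|>1).
\]
The elements $\beta_k=A+A^{-1}U_k$, with inverses $A^{-1}+AU_k$, satisfy the braid relations. We draw $\beta_k$ as the crossing in which the left strand passes over the right one.

For $v=A^{\pm2}$, the \emph{vector representation} on $(\kk^2)^{\otimes m}$ lets $1+v^{-1}U_k$ act on the factors $k,k+1$ by
\begin{equation}\label{eq_R}
 R_v:\quad 00\mapsto00,\quad 11\mapsto11,\quad 01\mapsto v^{-1}\,10,\quad 10\mapsto v^{-1}\,01+(1-v^{-2})\,10.
\end{equation}
It is faithful over every field, also when $v$ is a root of unity \cite{GW93}, \cite{Har99}.

The \emph{Potts representation} $P$ of $\TL_{2m}$ acts on $(\kk^3)^{\otimes m}$, where $\kk^3$ has basis $e_r$, $r\in\Z_3$:
\begin{itemize}
\item $U_{2k-1}$ acts on the factor $k$ by $e_r\mapsto\delta^{-1}(e_0+e_1+e_2)$.
\item $U_{2k}$ acts on the factors $k,k+1$. It multiplies $e_r\otimes e_s$ by $\delta$ if $r=s$ and by $0$ otherwise.
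\end{itemize}
The relations follow from $\delta^2=3$. For $\epsilon=\pm1$ we have $A^{-2\epsilon}\delta=\omega^\epsilon-1$. Hence $A^{-\epsilon}\beta_k^{\epsilon}=1+A^{-2\epsilon}U_k$ acts by
\begin{equation}\label{eq_Gauss}
\begin{aligned}
 e_r&\mapsto\tfrac13(1-\omega^{-\epsilon})\sum_{r'}\omega^{\epsilon(r-r')^2}e_{r'} &&(k\text{ odd}),\\
 e_r\otimes e_s&\mapsto\omega^{\epsilon}\,\omega^{-\epsilon(r-s)^2}\,e_r\otimes e_s &&(k\text{ even}).
\end{aligned}
\end{equation}

\subsection{Main Construction Theorem}

\begin{definition}
A \emph{Potts datum} consists of:
\begin{itemize}
\item a finite totally ordered set $J$ of \emph{layers} with signs $\epsilon_b=\pm1$, in which all negative layers precede all positive ones;
\item a finite set $I$ and, for each $i\in I$, a subset $L_i\subset J$ that is either empty or consists of one negative and one positive layer;
\item scalars $q_{ij}\in\kk^\times$ for $i,j\in I$.
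\end{itemize}
\end{definition}

Put $v_b=A^{2\epsilon_b}$ and $Q_b=v_b^2=-\omega^{-\epsilon_b}$. Note that $Q_b\neq1$. A Potts datum defines two spaces.

The \emph{parent} $W$ is of diagonal type. It has basis $u_b$ $(b\in J)$ and $y_i$ $(i\in I)$. Its braiding matrix extends $(q_{ij})$ by
\[
 q_{bb}=Q_b,\qquad q_{bi}=q_{ib}=v_b^{-1}\quad(b\in L_i),
\]
and all remaining entries equal $1$.

The \emph{Potts covering} is $V=\bigoplus_{i\in I}V_i$, where $V_i=\kk$ if $L_i$ is empty and $V_i=\kk^3$ otherwise. For layers $a,b$ put
\[
 X_k^{a,b}=\begin{cases}\beta_k&a>b,\\ \beta_k^{-1}&a<b,\\ 1+v_a^{-1}U_k=A^{-\epsilon_a}\beta_k^{\epsilon_a}&a=b.\end{cases}
\]
If $L_i$ or $L_j$ is empty, let $c_{ij}$ be $q_{ij}$ times the flip. If $L_i=\{a<b\}$ and $L_j=\{a'<b'\}$, let
\begin{equation}\label{eq_c}
 c_{ij}=q_{ij}\,P\bigl(X_2^{a,b'}X_1^{a,a'}X_3^{b,b'}X_2^{b,a'}\bigr)\colon V_i\otimes V_j\to V_j\otimes V_i .
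\end{equation}
So $V_i$ is drawn as two parallel strands running in two different layers.

\begin{theorem}[Covering Construction]\label{thm_cover}
The Potts covering $V$ is a braided vector space. If $\B(W)$ is finite-dimensional, then so is $\B(V)$.
\end{theorem}
\begin{proof}
Realize $W$ over the free abelian group $\Gamma$ on the degrees $g_b$ of $u_b$ and $h_i$ of $y_i$. Apply Theorem \ref{thm_HS} with $W'$ spanned by the $u_b$ and $W''$ by the $y_i$.

\textbf{Step 1: The braiding of $M$.} In $\B(W)$ the $u_b$ commute with each other. We have $(\ad\,u_b)^2y_i=0$ for $b\in L_i$, and $(\ad\,u_b)y_i=0$ for $b\notin L_i$. Hence $M=\bigoplus_iM_i$, where $M_i$ is spanned by
\[
 y_i^S=\prod_{b\in S}(\ad\,u_b)\,y_i,\qquad S\subset L_i .
\]
Let $z=y_i^S$ and $b\in L_i\setminus S$. The Yetter-Drinfel'd condition, together with $h_iu_b=v_b^{-1}u_bh_i$ and $g_b\cdot z=v_b^{-1}z$, shows that the coaction on $u_b\cdot z$ is
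\[
 (1-v_b^{-2})\,u_bz_{(-1)}\otimes z_{(0)}+g_bz_{(-1)}\otimes u_b\cdot z_{(0)} .
\]
By induction, the coaction on $y_i^S$ is
\[
 \sum_{T\subset S}\ \prod_{b\in T}(1-v_b^{-2})u_b\prod_{b\in S\setminus T}g_b\cdot h_i\ \otimes\ y_i^{S\setminus T}.
\]
The term $T=S$ is nonzero. So the $y_i^S$ are nonzero, and since their multidegrees differ they form a basis. We identify $M_i$ with $\bigotimes_{b\in L_i}\kk^2$ by sending $y_i^S$ to the indicator word of $S$.

For $b\in L_j$, the element $g_b$ acts on the $b$-th factor of $M_j$ by $\mathrm{diag}(v_b^{-1},v_b)$, and $u_b$ raises $0$ to $1$. For $b\notin L_j$ they act by $1$ and $0$. The element $h_i$ acts on $M_j$ as $q_{ij}$ times $\mathrm{diag}(1,v_b^{-1})$ on each factor $b\in L_i\cap L_j$.

Now insert these into $c(z\otimes z')=z_{(-1)}\cdot z'\otimes z_{(0)}$. The braiding $M_i\otimes M_j\to M_j\otimes M_i$ is $q_{ij}$ times the map that applies $R_{v_b}$ of \eqref{eq_R} to the two $b$-th factors, for each $b\in L_i\cap L_j$, and only moves the other factors.

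\textbf{Step 2: Braids acting on $M$.} For a word $w=(i_1,\dots,i_m)$ in $I$, write $M_w=M_{i_1}\otimes\dots\otimes M_{i_m}$, and likewise $V_w$. Let $m_b$ be the number of positions $k$ with $b\in L_{i_k}$.

Let $\sigma$ be a positive braid word carrying $w$ to $w'$. For each layer $b$, keep only the strands of $\sigma$ whose label $i$ has $b\in L_i$, and replace every remaining crossing by $1+v_b^{-1}U$. This gives $t_b\in\TL_{m_b}$. Let $q(\sigma,w)$ be the product of the $q_{ij}$ over all crossings of $\sigma$, and put
\[
 t(\sigma,w)=q(\sigma,w)\bigotimes_{b\in J}t_b\ \in\ \bigotimes_{b\in J}\TL_{m_b}.
\]
This element depends only on $w$ and the braid represented by $\sigma$. By Step 1, $\sigma$ acts on $M_w$ as
\begin{equation}\label{eq_M}
 p_{w'}^{-1}\circ R\bigl(t(\sigma,w)\bigr)\circ p_w .
\end{equation}
Here $p_w$ sorts the factors $\kk^2$ by layers, keeping their order within each layer, and $R$ is the tensor product of the vector representations. In particular $R$ is faithful.

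\textbf{Step 3: Braids acting on $V$.} Replace each strand of $\sigma$ labelled $i$ by parallel strands in the layers $L_i$. When two different layers cross, let the higher one pass over. When two strands of a layer $b$ cross, give the crossing the sign $\epsilon_b$. Call the resulting braid $\tilde\sigma$. By \eqref{eq_c}, $\sigma$ acts on $V_w$ as $P(\tilde\sigma)$, multiplied by $q(\sigma,w)$ and by one factor $A^{-\epsilon_b}$ for each crossing inside a layer $b$.

Let $s_w$ be the braid that sorts the strands by layers, with higher layers passing over lower ones and no crossings inside a layer. The braid $s_{w'}\tilde\sigma s_w^{-1}$ begins and ends in sorted position, and its layers lie at different heights. They can therefore be moved independently. So this braid is isotopic to the juxtaposition of its layers.

View $\bigotimes_b\TL_{m_b}$ inside $\TL_{\sum m_b}$ by juxtaposition. Then $\sigma$ acts on $V_w$ as
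\begin{equation}\label{eq_V}
 P(s_{w'})^{-1}\circ P\bigl(t(\sigma,w)\bigr)\circ P(s_w).
\end{equation}
This depends only on the braid represented by $\sigma$. Hence the invertible maps $c_{ij}$ satisfy the braid equation.

\textbf{Step 4: Symmetrizers.} Let $t_{w',w}$ be the sum of the $t(\sigma,w)$, where $\sigma$ runs over the minimal lifts of all permutations carrying $w$ to $w'$. If $\B^m(M)=0$, then \eqref{eq_M} gives $R(t_{w',w})=0$ for all words $w,w'$ of length $m$. By faithfulness, $t_{w',w}=0$. By \eqref{eq_V}, every block of $\Sy_m$ on $V^{\otimes m}$ vanishes, so $\B^m(V)=0$.

If $\B(W)$ is finite-dimensional, then so is $\B(M)$ by Theorem \ref{thm_HS}. This proves the theorem.
\end{proof}

\subsection{The Summands And The Diagram}

\begin{lemma}\label{lm_summands}
Let $V$ be a Potts covering.
\begin{enumerate}
\item If $L_i\neq\emptyset$, then $V_i\cong D(q_{ii})$, and $V_i$ is simple.
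\item $V$ is rigid.
\item If $L_i\cap L_j=\emptyset$, then $c_{ji}c_{ij}=q_{ij}q_{ji}\,\id$. If $|L_i\cap L_j|=1$, then $c_{ji}c_{ij}$ is not a scalar.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $q=q_{ii}$. By \eqref{eq_Gauss}, \eqref{eq_c} and $(1-\omega)(1-\omega^{-1})=3$,
\[
 c_{ii}(e_r\otimes e_s)=\frac q3\sum_{r',s'}\omega^{E}\,e_{r'}\otimes e_{s'},
\]
where, modulo $3$,
\[
 E=(r'-s')^2-(r-r')^2+(s-s')^2-(r-s)^2\equiv(s'-r)(s+r'-s'-r).
\]
Put $f_k=\sum_r\omega^{k^2+kr}e_r$. In $c_{ii}(f_k\otimes f_l)$, the sum over $s$ forces $r=s'+l$. What remains is
\[
 c_{ii}(f_k\otimes f_l)=q\,\omega^{k^2+kl+2l^2}\sum_{r',s'}\omega^{-lr'+(k-l)s'}e_{r'}\otimes e_{s'}=q\,f_{-l}\otimes f_{k-l}.
\]
In the basis $x_t=\sum_k\omega^{tk}f_k$ this reads $c_{ii}(x_t\otimes x_{t'})=q\,x_{-t-t'}\otimes x_t$.

Let $N\subset D(q)$ be as in the definition of simplicity. The first condition forces $N$ to be spanned by some of the $x_t$. The second makes it stable under the maps $x_{t'}\mapsto x_{-t-t'}$, which act transitively on the basis. So $N=0$ or $N=D(q)$.

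(2) Each block $c_{ij}$ can be treated separately, and the claim is clear if $L_i$ or $L_j$ is empty. Otherwise, up to a nonzero constant,
\[
 c_{rs}^{r's'}=K_1(r,r')\cdot K_2(r,s)K_3(r',s')\cdot K_4(s,s'),
\]
where each $K_\nu$ is one of the two matrices $(\omega^{\pm(r-s)^2})$. These matrices are invertible by \eqref{eq_Gauss} and have no zero entry. With rows $(r,r')$ and columns $(s,s')$, the right side is $K_2\otimes K_3$ multiplied on both sides by invertible diagonal matrices.

(3) Apply \eqref{eq_V}. In the first case $t$ is the scalar $q_{ij}q_{ji}$. In the second case, with common layer $b$, the map $c_{ji}c_{ij}$ is conjugate to $q_{ij}q_{ji}P(1+v_b^{-1}U_k)^2$ for some $k$. It has two eigenvalues, with ratio $\omega^{2\epsilon_b}\neq1$.
\end{proof}

\section{Main Constructions In Characteristic $2$}\label{sec_series}

Let $\operatorname{char}\kk=2$. Then $Q_b=\omega^{-\epsilon_b}$ has order $3$. In every other admissible characteristic it has order $6$.

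Take layers $b_0,\dots,b_n$ with alternating signs, chosen so that $Q_{b_{n-1}}=\zeta$. Then $Q_{b_n}=\zeta^{-1}$. Order the layers with the negative ones first, and put $L_i=\{b_{i-1},b_i\}$ for $1\leq i\leq n$. Define three Potts data, in which every $q_{ij}$ not mentioned equals $1$:
\begin{itemize}
\item[$\mathsf A$:] $I=\{1,\dots,n\}$.
\item[$\mathsf C$:] $I=\{1,\dots,n\}$ and $q_{nn}=\zeta$.
\item[$\mathsf D$:] $I=\{1,\dots,n+1\}$, $L_{n+1}=\emptyset$, $q_{n+1,n+1}=\zeta^{-1}$ and $q_{n,n+1}=\zeta$.
\end{itemize}
Write $u_j=u_{b_j}$. The $q$-diagram of the parent is the chain
\[
 u_0\;-\;y_1\;-\;u_1\;-\;\cdots\;-\;u_{n-1}\;-\;y_n\;-\;u_n .
\]
The node $u_j$ has label $Q_{b_j}$, and each edge at $u_j$ has label $Q_{b_j}^{-1}$. In series $\mathsf D$, the extra node $y_{n+1}$ is attached to $y_n$.

\begin{proof}[Proof of Theorem A]
By Theorem \ref{thm_cover} and Lemma \ref{lm_summands}, it is enough to show that the three parents have finite-dimensional Nichols algebras. We obtain their diagrams by reducing complex diagrams modulo $2$.

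Let $\eta_1,\eta_2,\dots$ be orthogonal vectors with $(\eta_k,\eta_k)=\pm1$, and put $\alpha_k=\eta_k-\eta_{k+1}$. Consider the root sets
\[
 \{\alpha_1,\dots,\alpha_{2n+1}\},\qquad
 \{\alpha_1,\dots,\alpha_{2n},\,2\eta_{2n+1}\},\qquad
 \{\alpha_1,\dots,\alpha_{2n+1},\,\eta_{2n+1}+\eta_{2n+2}\}.
\]
They are systems of simple roots of Lie superalgebras $\mathfrak{sl}(m|m')$, $\mathfrak{osp}(2m|2m')$ and $\mathfrak{osp}(2m|2m')$, respectively.

Let $\xi\in\mathbb C$ have order $3$. Label an isotropic root by $-1$, any other root $\alpha$ by $\xi^{(\alpha,\alpha)/2}$, and the edge between $\alpha$ and $\alpha'$ by $\xi^{(\alpha,\alpha')}$. The resulting diagrams are of super type A or D, or of finite Cartan type if no root is isotropic. Their Nichols algebras are finite-dimensional \cite[Tables 2--4]{Heck09}, \cite[Sections 4 and 5]{AA17}.

Reduce modulo $2$, with $\xi\mapsto\omega^{-1}$. For series $\mathsf A$ and $\mathsf D$, give both $\eta_{2j+1}$ and $\eta_{2j+2}$ the square $\epsilon_{b_j}$, for $0\leq j\leq n$. The assignment
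\[
 u_j\leftrightarrow\alpha_{2j+1},\qquad y_j\leftrightarrow\alpha_{2j}\quad(j\leq n),\qquad y_{n+1}\leftrightarrow\eta_{2n+1}+\eta_{2n+2}
\]
matches all labels, because each $\alpha_{2j}$ is isotropic and $-1$ reduces to $1$.

For series $\mathsf C$, make the same choice for $j<n$, and give $\eta_{2n+1}$ the square $\epsilon_{b_{n-1}}$. Then $y_n\leftrightarrow\alpha_{2n}$ has label $\zeta$. The node $u_n\leftrightarrow2\eta_{2n+1}$ has label $\zeta^2=Q_{b_n}$, and the edge between them has label $\zeta^{-2}=Q_{b_n}^{-1}$. This is again the required diagram.
\end{proof}

\begin{example}[$C_3$ and the algebra of dimension $432$]
For $n=1$, the parent of series $\mathsf C$ is of Cartan type $C_3$ at a third root of unity. Its covering is $D(\zeta)$. Four positive roots contain the middle simple root once, and three contain it twice. All root vectors have nilpotency order $3$. So $\B(M)$ has top degree $2(4+2\cdot3)=20$, and Step 4 above gives $\B^m(D(\zeta))=0$ for $m>20$. By \cite{HLV12}, the top degree is exactly $20$.

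The two end labels of a diagram of type $C_3$ are $Q$ and $Q^2$. A Potts datum requires them to be mutually inverse roots of $t^2-t+1$. Outside characteristic $3$, both conditions hold only in characteristic $2$. This is why the construction produces the example in that characteristic alone.
\end{example}

\begin{remark}
For $n\geq2$, the summands $V_i$ cannot be realized together as Yetter-Drinfel'd modules over a group. Indeed, by \cite[Theorem 2.1]{HV17a}, one of two connected simple summands of a finite-dimensional Nichols algebra over a group has dimension at most $2$.
\end{remark}

\section{Groups With Commutator Subgroup $\Z_3$}\label{sec_class}

The characteristic is now arbitrary.

\subsection{Subquotients From Coideal Subalgebras}

The next lemma adapts the usual skew derivation criterion, as used in \cite{MS00}, to generators of higher degree.

\begin{lemma}\label{lm_sub}
Let $V$ be a Yetter-Drinfel'd module over a group $G$, and let $K\subset G$ be a subgroup. Let $C\subset\B(V)$ be a $K$-stable subalgebra, graded by $\mathbb N_0$ and by $G$, with $\Delta(C)\subset\B(V)\otimes C$. Let $Y_n$ be the part of $C^+/(C^+)^2$ of degree $n$ whose $G$-degrees lie in $K$. It is a Yetter-Drinfel'd module over $K$. If $\B(V)$ is finite-dimensional, then so is $\B(Y_n)$.
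\end{lemma}
\begin{proof}
Let $f\in Y_n^*$ be supported in one degree $k\in K$, and regard it as a functional on $C$. Then $f(zz')=f(z)\varepsilon(z')+\varepsilon(z)f(z')$. So the map $\partial_f=(\id\otimes f)\Delta\colon C\to\B(V)$ satisfies
\[
 \partial_f(zz')=\partial_f(z)\,(k\cdot z')+z\,\partial_f(z').
\]
Let $\tilde Y\subset C$ be the part of degree $n$ with $G$-degrees in $K$. It is $K$-stable, it maps onto $Y_n$, and $\partial_f=f$ on $\tilde Y$. The same rule defines skew derivations $\partial_f$ on $T(\tilde Y)$ and $T(Y_n)$. They commute with the algebra maps $T(\tilde Y)\to C$ and $T(\tilde Y)\to T(Y_n)$.

For large $j$ we have $\tilde Y^j=0$ in $C$. Hence all products $\partial_{f_1}\cdots\partial_{f_j}$ vanish on $\tilde Y^{\otimes j}$, and so on $Y_n^{\otimes j}$. This says that $\B^j(Y_n)=0$.
\end{proof}

\subsection{The Dihedral Braiding In Low Degrees}

Let $G=\Z_3\rtimes\Z$, with $(t,m)(t',m')=(t+(-1)^mt',m+m')$. We realize $V=D(q)$ over $G$ by
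\[
 \deg x_i=g_i=(i,1),\qquad (t,m)\cdot x_j=q^m\,x_{2t+(-1)^mj}.
\]
The word $x_{i_1}\cdots x_{i_n}$ has degree $(i_1-i_2+i_3-\cdots,\,n)$. The following observation is well known; compare \cite[Section 2]{Xio26}.

\begin{lemma}\label{lm_twist}
Suppose that $\Sy_j$ is bijective for all $j<n$. If $z\in\ker\Sy_n$ has degree $g\in G$, then $g\cdot z=q^nz$.
\end{lemma}
\begin{proof}
The ideal of relations is a coideal and vanishes below degree $n$. So $z$ is primitive in $T(V)$, and the antipode sends it to $-z$. The antipode on $V^{\otimes n}$ is $(-1)^n$ times the half twist, so the full twist fixes $z$.

Let $\Theta$ act on each homogeneous element by its own $G$-degree. Then $\Theta_{N\otimes N'}=c^2(\Theta_N\otimes\Theta_{N'})$ and $\Theta_V=q$. Hence the full twist on $V^{\otimes n}$ is $q^{-n}\Theta$.
\end{proof}

Let $K=\langle g_0\rangle$ and $V'=\kk x_1\oplus\kk x_2$. On $T=T(V)$ put $\partial_j=(\id\otimes x_j^*)\Delta$, and let
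\[
 \hat C=\ker\partial_1\cap\ker\partial_2 .
\]
This is a $K$-stable subalgebra, graded by $\mathbb N_0$ and by $G$, and $\Delta(\hat C)\subset T\otimes\hat C$. Lemma \ref{lm_sub} applies to its image $C\subset\B(V)$, and $Y_n$ is concentrated in degree $g_0^n$.

For a $G$-graded space $N$ with compatible $K$-action, let $N[n,\lambda]$ be the generalized $\lambda$-eigenspace of $g_0^n$ on the component of degree $g_0^n$.

\begin{lemma}\label{lm_count}
Suppose that $\Sy_j$ is bijective for $j<n$, and that $\Sy_n$ is bijective on $V^{\otimes n}[n,\lambda]$. Then
\[
 \dim Y_n[n,\lambda]=\dim\bigl(V'^{\otimes(n-1)}\otimes x_0\bigr)[n,\lambda].
\]
\end{lemma}
\begin{proof}
By Theorem \ref{thm_Masuoka}, $T\#\kk G$ is free as a left $\hat C$-module. So its direct summand $T$ is projective. The exact sequence $0\to T\otimes V\to T\to\kk\to0$ shows that $\kk$ has projective dimension at most $1$ over $\hat C$. As $\hat C$ is connected and graded, it is a free algebra. Let $Z=\hat C^+/(\hat C^+)^2$ be its space of generators.

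In the Grothendieck ring of $G$-graded spaces with compatible $K$-action, freeness gives
\[
 [\hat C_m]=[Z_m]+\sum_{j=1}^{m-1}[Z_j]\,[\hat C_{m-j}].
\]
Splitting a word at its first letter $x_0$ gives the parallel identity
\[
 [V]^{m-1}[x_0]=[V']^{m-1}[x_0]+\sum_{j=1}^{m-1}[V']^{j-1}[x_0]\,[V]^{m-j-1}[x_0].
\]

For $z\in V^{\otimes m}$ we have $\Sy_m(z)=\sum_i\Sy_{m-1}(\partial_iz)\otimes x_i$. So for $1\leq m\leq n$, the space $\hat C_m$ is the preimage of $V^{\otimes(m-1)}\otimes x_0$ under $\Sy_m$. The left sides of the two identities therefore agree for $m<n$. By induction, $[Z_m]=[V']^{m-1}[x_0]$ for $m<n$.

For $m=n$, the left sides agree on the component $[n,\lambda]$. Hence $Z_n[n,\lambda]$ has the asserted dimension. The map $T\to\B(V)$ is injective on this component, so $Z_n[n,\lambda]\cong Y_n[n,\lambda]$.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem B]
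Suppose that $\B(D(q))$ is finite-dimensional and that $q^{12}\neq1$.

An element $(t,n)\in G$ acts on $V^{\otimes n}$ as $q^{n^2}$ times a permutation. The order of this permutation divides $2$ if $n$ is odd, and divides $3$ if $n$ is even. By Lemma \ref{lm_twist}, a first relation in degree $2$, $3$ or $4$ forces $q^6=1$, $q^{12}=1$ or $q^{36}=1$, respectively. In particular $\Sy_2$ and $\Sy_3$ are bijective.

\textbf{Degree 4.} The element $g_0^4$ acts on $V^{\otimes4}$ by $q^{16}\neq q^4$. So $\Sy_4$ is bijective in degree $g_0^4$. The words of this degree in $V'^{\otimes3}\otimes x_0$ are $x_1x_2x_1x_0$ and $x_2x_1x_2x_0$. By Lemma \ref{lm_count}, $Y_4$ has dimension $2$, and its braiding is $q^{16}$ times the flip.

By Lemmas \ref{lm_sub} and \ref{lm_flip}, $q^{16}$ has order at most $3$. So the order of $q$ divides $32$ or $48$. As it does not divide $12$, it is divisible by $8$. It follows that $\operatorname{char}\kk\neq2$ and $q^{36}\neq1$. Hence $\Sy_4$ is bijective.

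\textbf{Degree 5.} There are six words of degree $g_0^5$ in $V'^{\otimes4}\otimes x_0$, because four signs $\pm1$ sum to $0$ modulo $3$ in six ways. The element $g_0^5$ acts on them as $q^{25}$ times the exchange $x_1\leftrightarrow x_2$, which fixes no word. So each eigenvalue $\pm q^{25}$ has multiplicity $3$.

One of these eigenvalues, say $\lambda$, differs from $q^5$. By Lemmas \ref{lm_twist} and \ref{lm_count}, $Y_5[5,\lambda]$ has dimension $3$. The action of $g_0^5$ is diagonalizable, so the braiding of this subspace is $\lambda$ times the flip. The order of $\lambda$ is divisible by $8$. This contradicts Lemmas \ref{lm_sub} and \ref{lm_flip}.

Hence $q^{12}=1$. In characteristic $2$ this means $q^3=1$. Conversely, $D(1)$ and $D(\zeta)$ are the members $n=1$ of series $\mathsf A$ and $\mathsf C$, where $\zeta$ may be either element of order $3$.
\end{proof}

\begin{corollary}
Let $\operatorname{char}\kk=2$, and let $G$ be a finite group with $[G,G]\cong\Z_3$. Let $V$ be a simple Yetter-Drinfel'd module whose support generates $G$. Then $\B(V)$ is finite-dimensional if and only if $V\cong D(q)$ as a braided vector space, with $q^3=1$. In that case $V$ is the Potts covering of a diagonal braiding of type $\mathfrak{sl}(2|2)$ or $C_3$.
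\end{corollary}
\begin{proof}
The support is the conjugacy class of some $g\in G$, so it lies in $g[G,G]$. Hence $G=\langle g\rangle[G,G]$. As $G$ is nonabelian, $g$ inverts $[G,G]$. So the class has three elements, and the centralizer of $g$ is $\langle g\rangle$. Simplicity makes $V_g$ one-dimensional. If $g$ acts on it by $q$, then $V\cong D(q)$. Now apply Theorem B and Section \ref{sec_series}.
\end{proof}

The classification of connected semisimple modules of rank at least $2$ in \cite{HV17a} and \cite{HV17b} holds in every characteristic. For these groups in characteristic $2$, the corollary supplies the remaining case of rank $1$.

\end{document}
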